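\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of almost sharp sharpness\\ for Poisson Boolean percolation}
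\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dembin and Tassion showed that Boolean percolation on $\sR^d$, $d\ge2$, with radius measure $r^{-d-1-\delta}\ind_{r\ge1}dr$ has a sharp subcritical phase for every $\delta>0$ outside a countable set. We give a short and elementary proof of their theorem. It needs neither Talagrand's inequality nor a dynamic renormalization, and does not assume sharpness for bounded radii. The main tool is a version of the Duminil-Copin--Tassion functional in which each ball is weighted by a power of its radius.
\end{abstract}

\section{Introduction}

\paragraph{Overview}
In Boolean percolation, which goes back to Gilbert \cite{Gilbert}, balls with independent random radii are placed at the points of a Poisson process of intensity $\lambda$ in $\sR^d$. Below a critical intensity $\lambda_c$, all the connected components of their union are bounded. One expects much more to be true in this phase: a large annulus should be unlikely to be crossed at all. This is hard to prove when the radii have heavy tails. For power laws, it was established by Dembin and Tassion \cite{DT}, apart from countably many exponents. The purpose of this paper is to prove their theorem by simpler means.

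\paragraph{Definition of the model}
Fix $d\ge2$. We write $\rB_r^x$ for the closed Euclidean ball with center $x$ and radius $r$, and $\rB_r:=\rB_r^0$. A point $(x,r)$ of $\sR^d\times[1,\infty)$ is identified with the ball $\rB_r^x$. For $\lambda\ge0$ and $\delta>0$, put
\[
\mu_\delta:=r^{-d-1-\delta}\ind_{r\ge1}\,dr\qquad\text{and}\qquad\nu_{\lambda,\delta}:=\lambda\,dx\otimes\mu_\delta .
\]
Under $\Prb_{\lambda,\delta}$, the configuration $\eta$ is a Poisson process of balls with intensity $\nu_{\lambda,\delta}$, and $\cO(\eta)$ is the union of its balls. The truncated law $\Prb^n_{\lambda,\delta}$ is obtained by deleting the balls of radius larger than $n$. The letters $c,C$ stand for positive constants, which may change from line to line and depend on $d$ and on the parameters of the model, but not on any length scale.

For $1\le n\le R$, we have $R+s\le 2Rs/n$ whenever $s\ge n$, and therefore
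\begin{equation}\label{eq:big}
\nu_{\lambda,\delta}\big(\{(x,s):s\ge n,\ \rB^x_s\cap\rB_R\neq\emptyset\}\big)\le C\int_n^\infty\frac{(R+s)^d}{s^{d+1+\delta}}\,ds\le\frac{CR^d}{n^{d+\delta}}.
\end{equation}
In particular, almost surely every bounded set meets finitely many balls.

A \emph{chain} is a finite sequence of balls, each of which meets the next. Given a compact set $A$ and a collection of balls $\xi$, a ball is \emph{connected to $A$ in $\xi$} if it ends a chain of balls of $\xi$ whose first ball meets $A$. The \emph{cluster} $\sC(A,\xi)$ is the union of $A$ and of all these balls. For disjoint compact sets $A,A'$, we write $A\conn A'$ if $\sC(A,\eta)$ meets $A'$, or equivalently if some path in $\cO(\eta)$ joins $A$ to $A'$. The percolation threshold is
\[
\lambda_c(\delta):=\sup\Big\{\lambda\ge0:\lim_{R\to\infty}\Prb_{\lambda,\delta}(0\conn\partial\rB_R)=0\Big\}.
\]
It is positive and finite \cite{Gouere}. It is nondecreasing in $\delta$, because $\mu_\delta$ decreases with $\delta$. Every component of $\cO(\eta)$ contains a rational point, so for $\lambda<\lambda_c(\delta)$ all components are almost surely bounded, and so is the cluster of any compact set.

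\paragraph{Subcritical sharpness}
The annulus-crossing threshold is
\[
\widehat\lambda_c(\delta):=\inf\Big\{\lambda\ge0:\inf_{R>0}\Prb_{\lambda,\delta}(\rB_R\conn\partial\rB_{2R})>0\Big\}.
\]
Since $0\conn\partial\rB_{2R}$ implies $\rB_R\conn\partial\rB_{2R}$, we have $\widehat\lambda_c\le\lambda_c$. The phase $\lambda<\widehat\lambda_c$ is well understood through the work of Gou\'er\'e \cite{Gouere} and Gou\'er\'e--Th\'eret \cite{GT}, and \emph{subcritical sharpness} is the statement that $\widehat\lambda_c=\lambda_c$.

The question makes sense for any radius law with a finite $d$-th moment, which is the condition for the balls not to cover the whole space \cite{Hall}. For bounded radii, Ziesche \cite{Ziesche} gave a proof based on the method of Duminil-Copin--Tassion \cite{DCT}. Ahlberg--Tassion--Teixeira \cite{ATT} settled the planar case. Duminil-Copin--Raoufi--Tassion \cite{DCRT} used decision trees to treat every dimension under a moment of order $5d-3$, which here means $\delta>4d-3$. Related random connection models are studied in \cite{CK,CL,JJL}; in some of them the two thresholds differ \cite{JJL}. For $d\ge3$ and small $\delta$, the following theorem is the best result we know of, and we know of no earlier proof besides the original one.

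\begin{thm}[Dembin--Tassion \cite{DT}]\label{thm:main}
Let $d\ge2$. For all $0<\delta_0<\delta$,
\begin{equation}\label{eq:main}
\lambda_c(\delta_0)\le\widehat\lambda_c(\delta)\le\lambda_c(\delta).
\end{equation}
Hence $\widehat\lambda_c(\delta)=\lambda_c(\delta)$ for every $\delta\in(0,\infty)\setminus\mathcal D$, where $\mathcal D$ is the at most countable set of discontinuities of the monotone function $\lambda_c$.
\end{thm}

\begin{rk}
The exceptional set is the same as in \cite{DT}. Our argument does not decide whether it is empty.
\end{rk}

\paragraph{Key steps and inputs for the proof of Theorem \ref{thm:main}}
We work below $\lambda_c$ and ask at what distance the cluster of $\rB_r$ can be stopped at a polynomial cost. Call $\beta>1$ a \emph{confinement exponent} for $(\lambda,\delta)$ if there is $K>0$ such that
\begin{equation}\label{eq:conf}
\Prb_{\lambda,\delta}(\rB_r\nconn\partial\rB_{r^\beta})\ge r^{-K}\qquad\text{for all large }r.
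\end{equation}

\begin{description}
\item[Step 1: avoiding large balls.] With at least polynomial probability, the cluster of $\rB_r$ has polynomial size and contains no ball of radius larger than $r$. Otherwise, by a union bound, each large ball in a typical box would be connected to further large balls in all directions, and the model would percolate. In particular, a confinement exponent exists.

\item[Step 2: from confinement to exponential decay.] Suppose that $\beta$ is a confinement exponent. After decreasing $\lambda$ and increasing $\delta$ slightly, the model truncated at $n$ has exponential decay at scale $n^\beta$. The reason is that this change divides the density of balls of radius $r$ by a power of $r$, whereas the logarithm of the cost in \eqref{eq:conf} is only $K\log r$.

\item[Step 3: improving the exponent.] Raising all radii to a power turns a power law into another one. So, after a small increase of $\delta$ made once and for all, Step 1 excludes even the balls of radius larger than $r^\theta$, for some $\theta<1$. By Step 2, the remaining balls reach hardly further than $r^{\theta\beta}$. Iterating, we obtain confinement exponents arbitrarily close to $1$.

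\item[Conclusion.] If $\beta<1+\delta/d$, an annulus slightly larger than $n^\beta$ typically meets no ball of radius larger than $n$, and by Step 2 it is typically not crossed.
\end{description}

Several ideas come from \cite{DT}: varying $\delta$ as well as $\lambda$, applying the functional of \cite{DCT,Ziesche} to truncated radii, comparing truncations at two different powers of the scale, and using large balls, together with rotation invariance, as seeds in the sense of Grimmett--Marstrand \cite{GM}. A polynomial lower bound on disconnection also serves as an intermediate property in \cite{DGRS}. What we add is the weight in Step 2 and the iteration in Step 3. The weight does the job of the continuum Talagrand inequality developed in \cite{DT}. It also makes a polynomial bound sufficient in Step 1, which is why a union bound can replace the sprinkling lemma and the dynamic exploration of \cite{DT}. The only outside inputs are the textbook facts \ref{F:fkg}--\ref{F:lss} stated in Appendix \ref{app}.

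\paragraph{Organization of the paper}
Section \ref{sec:main} formulates Steps 1 and 2 as two propositions and derives the theorem from them. The propositions are proved in Sections \ref{sec:avoid} and \ref{sec:decay}, which can be read independently.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $R>r\ge1$ and $n\ge1$, consider the decreasing event
\[
\cA(r,n,R):=\{\rB_r\nconn\partial\rB_R\}\cap\{\text{all balls connected to $\rB_r$ in $\eta$ have radius at most $n$}\}.
\]
Step 1 is the following statement.

\begin{prop}\label{prop:avoid}
Let $\delta>0$ and $0<\lambda<\lambda_c(\delta)$. There is $K>1$ such that, for all large $r$,
\[
\Prb_{\lambda,\delta}\big(\cA(r,r,r^K)\big)\ge r^{-K}.
\]
\end{prop}

Step 2 compares two pairs of parameters.

\begin{prop}\label{prop:decay}
Let $0<\delta'<\delta$ and $0<\lambda<\lambda'<\lambda_c(\delta')$. If $\beta$ is a confinement exponent for $(\lambda',\delta')$, then for all large $n$ and all $R\ge1$,
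\begin{equation}\label{eq:decay}
\Prb^n_{\lambda,\delta}(\rB_R\conn\partial\rB_{2R})\le CR^d\,2^{-R/(2n^\beta)}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\delta_0<\delta_1$ and $0<\lambda_0<\lambda_c(\delta_0)$, and set
\[
U:=(0,\lambda_0)\times(\delta_1,\infty),\qquad\theta:=\frac{d+\delta_0}{d+\delta_1}<1 .
\]
We show that $\lambda\le\widehat\lambda_c(\delta)$ for every $(\lambda,\delta)\in U$. As $\delta_1$ and $\lambda_0$ are arbitrary, this gives the first inequality in \eqref{eq:main}; the second was noted in the introduction.

\medskip\noindent\textbf{Inflating the balls.}
Let $\eta$ have law $\Prb_{\lambda_0,\delta_1}$ and put $\widetilde\eta:=\{(x,s^{1/\theta}):(x,s)\in\eta\}$. For $u\ge1$,
\[
\mu_{\delta_1}\big([u^\theta,\infty)\big)=\frac{u^{-d-\delta_0}}{d+\delta_1}=\theta\,\mu_{\delta_0}\big([u,\infty)\big),
\]
so $\widetilde\eta$ has law $\Prb_{\theta\lambda_0,\delta_0}$, to which Proposition \ref{prop:avoid} applies. Each ball of $\eta$ is contained in its image, so $\widetilde\eta\in\cA(r,r,r^K)$ implies $\eta\in\cA(r,r^\theta,r^K)$. Moreover $\nu_{\lambda,\delta}\le\nu_{\lambda_0,\delta_1}$ for $(\lambda,\delta)\in U$. Thus there is $K>1$ such that, for all $(\lambda,\delta)\in U$ and all large $r$,
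\begin{equation}\label{eq:inflated}
\Prb_{\lambda,\delta}\big(\cA(r,r^\theta,r^K)\big)\ge r^{-K}.
\end{equation}

\medskip\noindent\textbf{Improving the exponent.}
Let $I$ be the set of those $\beta>1$ that are confinement exponents for every point of $U$. By \eqref{eq:inflated}, $K\in I$. Any $(\lambda,\delta)\in U$ admits a point $(\lambda',\delta')\in U$ with $\lambda'>\lambda$ and $\delta'<\delta$, and then $\lambda'<\lambda_c(\delta_0)\le\lambda_c(\delta')$. By Proposition \ref{prop:decay}, the bound \eqref{eq:decay} therefore holds for every $\beta\in I$ and every $(\lambda,\delta)\in U$, once $n$ is large.

Let $\beta\in I$, $\gamma>\max(1,\theta\beta)$ and $(\lambda,\delta)\in U$. For large $r$, put $n:=r^\theta$ and $R:=r^\gamma/2\ge r$. On $\cA(r,n,r^K)$, a chain from $\rB_r$ to $\partial\rB_{2R}$ can only use balls of radius at most $n$. By \eqref{eq:inflated} and \eqref{eq:decay}, for $r$ large,
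\begin{align*}
\Prb_{\lambda,\delta}(\rB_r\nconn\partial\rB_{r^\gamma})
&\ge\Prb_{\lambda,\delta}\big(\cA(r,n,r^K)\big)-\Prb^n_{\lambda,\delta}(\rB_R\conn\partial\rB_{2R})\\
&\ge r^{-K}-Cr^{\gamma d}\,2^{-r^{\gamma-\theta\beta}/4}\ \ge\ r^{-K-1}.
\end{align*}
Hence $\gamma\in I$. This shows that $\inf I\le\max(1,\theta\inf I)$, that is, $\inf I=1$.

\medskip\noindent\textbf{Conclusion.}
Given $(\lambda,\delta)\in U$, choose $\beta\in I$ and $\gamma$ with $\beta<\gamma<1+\delta/d$, and let $R:=n^\gamma$. If $\rB_R\conn\partial\rB_{2R}$, then either balls of radius at most $n$ suffice for the connection, or a larger ball meets $\rB_{2R}$. By \eqref{eq:decay} and \eqref{eq:big},
\[
\Prb_{\lambda,\delta}(\rB_R\conn\partial\rB_{2R})\le Cn^{\gamma d}\,2^{-n^{\gamma-\beta}/2}+Cn^{\gamma d-d-\delta}\xrightarrow[n\to\infty]{}0 .
\]
By monotonicity in $\lambda$, we get $\lambda\le\widehat\lambda_c(\delta)$.
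\end{proof}

\section{Avoiding large balls in the subcritical regime}\label{sec:avoid}

Our goal here is Proposition \ref{prop:avoid}. Fix $\delta>0$ and $0<\lambda<\lambda_c(\delta)$, and write $\Prb=\Prb_{\lambda,\delta}$. Given $M\ge r\ge1$, call a ball of radius larger than $r$ a \emph{seed}, and set
\[
\cE=\cE(r,M):=\big\{\text{some seed is connected to $\rB_r$ in $\eta\cap(\rB_M\times[1,\infty))$}\big\}.
\]
This event only involves the balls centered in $\rB_M$.

\subsection{Static renormalization}

\begin{lem}\label{lem:static}
There is an integer $m=m(d)\ge1$ such that $\Prb(\cE^c)\ge cM^{-dm}$ for all $M\ge r\ge1$.
\end{lem}

\begin{proof}
Cover $\sR^d$ by closed circular cones $\Gamma_1,\dots,\Gamma_m$ with apex $0$ and half-angle $\pi/6$. Two vectors $u,v$ of the same cone make an angle of at most $\pi/3$, so
\begin{equation}\label{eq:cone}
0<\|u\|<\|v\|\quad\Longrightarrow\quad\|v-u\|^2\le\|v\|^2-\|u\|\|v\|+\|u\|^2<\|v\|^2 .
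\end{equation}
Define $\cE_i$ as $\cE$, with the extra requirement that the seed be centered in $\Gamma_i$. The events $\cE_i$ are increasing, their union is $\cE$, and by rotation invariance they have the same probability. With $p:=\Prb(\cE^c)$, the Harris--FKG inequality \ref{F:fkg} gives $\Prb(\cE_i^c)\le p^{1/m}$.

Say that a seed $(x,s)\in\eta$ is \emph{blocked} if the translate of $\eta\setminus\{(x,s)\}$ by $-x$ does not belong to $\cE_1\cap\dots\cap\cE_m$. The seed contains $\rB_r^x$, and almost surely no two balls share a center. So if it is not blocked, then for each $i$ its component in $\cO(\eta)$ contains a seed whose center $y$ satisfies
\begin{equation}\label{eq:step}
y-x\in\Gamma_i\qquad\text{and}\qquad0<\|y-x\|\le M .
\end{equation}
Call a site $z$ of the square lattice $M\sZ^2\times\{0\}^{d-2}$ \emph{good} if at least one seed is centered in $\rB^z_{2M}$ and no such seed is blocked. This depends only on the balls centered in $\rB_{3M}^z$. The first condition fails with probability at most $p$. Bounding the expected number of blocked seeds with the Mecke formula \ref{F:mecke}, we obtain
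\begin{equation}\label{eq:bad}
\Prb(z\text{ is not good})\le p+\nu_{\lambda,\delta}\big(\rB_{2M}\times[1,\infty)\big)\,m\,p^{1/m}\le CM^dp^{1/m}.
\end{equation}

Let $z$ be good, and consider a component of $\cO(\eta)$ that contains a seed centered in $\rB_{2M}^z$. Among the finitely many such seeds in this component, take one whose center $x$ is closest to $z$. We claim that $\|z-x\|\le M$. If not, choose $i$ with $z-x\in\Gamma_i$ and then $y$ as in \eqref{eq:step}. By \eqref{eq:cone} with $u=y-x$ and $v=z-x$, the point $y$ is strictly closer to $z$ than $x$, a contradiction. It follows that $x\in\rB^{z'}_{2M}$ for every lattice neighbor $z'$ of $z$.

By induction, an infinite self-avoiding path of good sites produces an unbounded component of $\cO(\eta)$. Since $\lambda<\lambda_c(\delta)$, almost surely there is no such path. By \ref{F:lss} and \eqref{eq:bad}, we must have $CM^dp^{1/m}\ge\varepsilon_0$, which is the desired bound.
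\end{proof}

\subsection{Confining the cluster}

It remains to observe that a very long chain is unlikely to miss all the seeds.

\begin{proof}[Proof of Proposition \ref{prop:avoid}]
For $r$ large, let $R:=r^{d+\delta+1}$ and $\cE:=\cE(r,2R)$. Define
\begin{align*}
\cF&:=\{\text{no ball centered outside $\rB_{2R}$ meets $\rB_R$}\},\\
\cG&:=\{\text{some chain without seeds joins $\rB_r$ to $\partial\rB_R$}\}.
\end{align*}
On $\cG^c$, the cluster of $\rB_r$ formed by the balls that are not seeds lies in the interior of $\rB_R$. If $\cF$ and $\cE^c$ occur as well, no seed meets this cluster, so it is the entire cluster of $\rB_r$. Thus $\cE^c\cap\cF\cap\cG^c\subset\cA(r,r,R)$. The event $\cF$ is independent of $\cE$, and $\Prb(\cF)\ge1-CR^{-\delta}\ge1/2$ by \eqref{eq:big} with $n=R$. Therefore
\[
\Prb\big(\cA(r,r,R)\big)\ge\tfrac12\Prb(\cE^c)-\Prb(\cE^c\cap\cG).
\]

To bound the last term, condition on the balls that are not seeds. On $\cG$, select among them a chain from $\rB_r$ to $\partial\rB_R$, stopped at its first ball meeting $\partial\rB_R$. Let $V$ be the set of points within distance $1$ of this chain. Then $V\subset\rB_{R+2r+1}\subset\rB_{2R}$, and $V$ contains at least $(R-r)/3$ disjoint unit balls. Any seed centered in $V$ meets the chain and makes $\cE$ occur. As the seeds are independent of the other balls,
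\[
\Prb(\cE^c\cap\cG)\le\exp\big(-cR\,r^{-d-\delta}\big)=e^{-cr}.
\]
With Lemma \ref{lem:static}, we get $\Prb(\cA(r,r,R))\ge cR^{-dm}-e^{-cr}$. Since $\cA(r,r,R)$ increases with $R$, the proposition holds with $K:=dm(d+\delta+1)+1$.
\end{proof}

\section{Exponential decay for truncated radii}\label{sec:decay}

We turn to Proposition \ref{prop:decay}. Fix $0<\delta'<\delta$ and $0<\lambda<\lambda'$, write $\nu=\nu_{\lambda,\delta}$, and set
\[
w(r):=\frac{\lambda'}{\lambda}\,r^{\delta-\delta'}-1\qquad(r\ge1).
\]
This function is positive and increasing. Writing $w(b):=w(r)$ for a ball $b$ of radius $r$, we have $\nu_{\lambda',\delta'}=(1+w)\nu$.

\subsection{A weighted functional}

Let $L>n\ge1$, and let $X$ be the set of all balls that have radius in $[1,n]$ and meet $\rB_L$. Both $\nu$ and $w\nu$ are finite on $X$. Call a Borel set $S\subset X$ \emph{admissible} if all its balls are contained in $\rB_L$. For $r\in[1,n]$ and $S$ admissible, define
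\[
\varphi_r(S):=\int_{X\setminus S}\Prb^n_{\lambda,\delta}\big(b\text{ meets }\sC(\rB_r,\eta\cap S)\big)\,w(b)\,\nu(db).
\]
This is the expected total weight of the balls through which the cluster of $\rB_r$ leaves $S$. The next two lemmas are the two halves of the argument of \cite{DCT,Ziesche}, with the weight inserted. In the first, $w$ appears as the density of the added balls. In the second, it plays the part of a Lyapunov function for a multitype branching process whose types are the radii.

\begin{lem}\label{lem:russo}
For every $r\in[1,n]$,
\[
\inf_{S\text{ admissible}}\varphi_r(S)\le-\log\Prb_{\lambda',\delta'}(\rB_r\nconn\partial\rB_L).
\]
\end{lem}

\begin{proof}
Denote the infimum by $\Phi$. For $t\in[0,1]$, let $\xi_t$ be a Poisson process on $X$ with intensity $(1+tw)\nu$. Put $D:=\{\rB_r\nconn\partial\rB_L\}$ and $g(t):=\Prb(\xi_t\in D)$.

Let $Q:=\sC(\partial\rB_L,\xi_t)$, and let $\cS$ be the set of all balls of $X$ that are disjoint from $Q$. These balls meet $\rB_L$ but not $\partial\rB_L$, so $\cS$ is admissible. A ball $b\in X\setminus\cS$ meets $Q$. If it also meets $\sC(\rB_r,\xi_t\cap\cS)$, then $\xi_t\cup\{b\}\notin D$. Russo's formula \ref{F:russo} thus gives
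\[
-g'(t)\ge\E\Big[\ind_{\xi_t\in D}\int_{X\setminus\cS}\ind\big[b\text{ meets }\sC(\rB_r,\xi_t\cap\cS)\big]\,w(b)\,\nu(db)\Big].
\]
Now condition on $Q$, which determines both $\cS$ and the event $\{\xi_t\in D\}=\{Q\cap\rB_r=\emptyset\}$. By the Markov property \ref{F:markov}, $\xi_t\cap\cS$ is conditionally a Poisson process on $\cS$ with intensity $(1+tw)\nu\ge\nu$. The conditional expectation of the integral is therefore at least $\varphi_r(\cS)\ge\Phi$. Hence $-g'\ge\Phi g$, and
\[
\Prb_{\lambda',\delta'}(\rB_r\nconn\partial\rB_L)\le g(1)\le e^{-\Phi}g(0)\le e^{-\Phi}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:iterate}
Suppose that for every $r\in[1,n]$ some admissible $S$ satisfies $\varphi_r(S)\le w(r)/2$. Then for every integer $k\ge0$ and every $r\in[1,n]$,
\[
\Prb^n_{\lambda,\delta}\big(\sC(\rB_r,\eta)\not\subset\rB_{2kL}\big)\le2^{-k}\,\frac{w(r)}{w(1)}.
\]
\end{lem}

\begin{proof}
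For $k=0$ the right-hand side is at least $1$. Assume the bound for some $k$ and all radii. Fix $r$, take $S$ as in the hypothesis, and let $\eta$ have law $\Prb^n_{\lambda,\delta}$. Put $Q:=\sC(\rB_r,\eta\cap S)$, which is contained in $\rB_L$, and
\[
\eta^{\mathrm{exit}}:=\{b\in\eta\setminus S:b\cap Q\ne\emptyset\}\subset X,\qquad\eta^{\mathrm{free}}:=\{b\in\eta:b\cap Q=\emptyset\}.
\]
Apply \ref{F:markov} to $\eta\cap S$, which is independent of $\eta\setminus S$. Conditionally on $Q$, we find that $\eta^{\mathrm{exit}}$ and $\eta^{\mathrm{free}}$ are independent Poisson processes, whose intensities are the corresponding restrictions of the intensity of $\eta$.

Suppose that $\sC(\rB_r,\eta)\not\subset\rB_{2(k+1)L}$. Take a chain from $\rB_r$ whose final ball is not contained in $\rB_{2(k+1)L}$, and let $b=\rB^x_s$ be the last of its balls that meets $Q$. If $b$ belonged to $S$, it would be contained in $Q$; it would then not be the final ball, and its successor would meet $Q$. So $b\in\eta^{\mathrm{exit}}$, and all later balls are in $\eta^{\mathrm{free}}$. Since $\|x\|\le L+n\le2L$, it follows that
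\[
\sC(b,\eta^{\mathrm{free}})\not\subset\rB^x_{2kL}.
\]
For a given ball $b$, this event has conditional probability at most $2^{-k}w(b)/w(1)$ given $Q$ and $\eta^{\mathrm{exit}}$, by monotonicity, translation invariance and the induction hypothesis. A union bound yields
\[
\Prb^n_{\lambda,\delta}\big(\sC(\rB_r,\eta)\not\subset\rB_{2(k+1)L}\big)\le\frac{2^{-k}}{w(1)}\,\E\Big[\sum_{b\in\eta^{\mathrm{exit}}}w(b)\Big]=\frac{2^{-k}}{w(1)}\,\varphi_r(S)\le2^{-k-1}\frac{w(r)}{w(1)}.\qedhere
\]
\end{proof}

\subsection{From confinement to exponential decay}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $L:=n^\beta$. We claim that, for $n$ large,
\begin{equation}\label{eq:allr}
\forall r\in[1,n]\qquad\Prb_{\lambda',\delta'}(\rB_r\nconn\partial\rB_L)>e^{-w(r)/2}.
\end{equation}
Since $\beta$ is a confinement exponent and $w(r)/\log r\to\infty$, there are $K$ and $r_0>1$, not depending on $n$, such that for $r\in[r_0,n]$,
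\[
\Prb_{\lambda',\delta'}(\rB_r\nconn\partial\rB_L)\ge\Prb_{\lambda',\delta'}(\rB_r\nconn\partial\rB_{r^\beta})\ge r^{-K}>e^{-w(r)/2}.
\]
Since $\lambda'<\lambda_c(\delta')$, the cluster of $\rB_{r_0}$ is almost surely bounded. So for $n$ large and all $r\in[1,r_0]$,
\[
\Prb_{\lambda',\delta'}(\rB_r\nconn\partial\rB_L)\ge\Prb_{\lambda',\delta'}(\rB_{r_0}\nconn\partial\rB_L)>e^{-w(1)/2}\ge e^{-w(r)/2}.
\]
This proves \eqref{eq:allr}. By Lemma \ref{lem:russo}, the hypothesis of Lemma \ref{lem:iterate} is satisfied.

Cover $\rB_R$ by at most $CR^d$ unit balls centered in $\rB_R$. If $\rB_R\conn\partial\rB_{2R}$, the cluster of one of them contains a point at distance at least $R$ from its center. Let $k$ be the largest integer with $2kL<R$, so that $k\ge R/(2L)-1$. Lemma \ref{lem:iterate} with $r=1$ gives
\[
\Prb^n_{\lambda,\delta}(\rB_R\conn\partial\rB_{2R})\le CR^d\,2^{-k}\le2CR^d\,2^{-R/(2n^\beta)}.\qedhere
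\]
\end{proof}

\appendix
\section{Standard facts}\label{app}

Below, $\xi$ is a Poisson process of balls whose intensity $\rho$ is $\sigma$-finite and has no atoms.

\begin{enumerate}[label=\textbf{F\arabic*},ref=F\arabic*]
\item\label{F:fkg} \emph{Harris--FKG inequality} \cite[Chapter 20]{LP}. If $D$ and $D'$ are decreasing events, then $\Prb(\xi\in D\cap D')\ge\Prb(\xi\in D)\,\Prb(\xi\in D')$.

\item\label{F:mecke} \emph{Mecke formula} \cite[Chapter 4]{LP}. For $k\ge1$ and measurable $F\ge0$,
\[
\E\sum_{\zeta\subset\xi,\ |\zeta|=k}F(\zeta,\xi\setminus\zeta)=\frac1{k!}\int\E\big[F(\{b_1,\dots,b_k\},\xi)\big]\,\rho(db_1)\cdots\rho(db_k).
\]

\item\label{F:russo} \emph{Russo's formula} \cite[Chapter 19]{LP}. Let $\xi_t$ be Poisson with intensity $\rho+t\sigma$, where $\rho$ and $\sigma$ are finite measures without atoms. For every decreasing event $D$ and $t\ge0$,
\[
-\frac{d}{dt}\Prb(\xi_t\in D)=\int\Prb\big(\xi_t\in D,\ \xi_t\cup\{b\}\notin D\big)\,\sigma(db).
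\]

\item\label{F:markov} \emph{Markov property of clusters.} Let $\rho$ be finite and $A$ compact. Conditionally on $Q=\sC(A,\xi)$, the balls of $\xi$ disjoint from $Q$ form a Poisson process whose intensity is $\rho$ restricted to the balls disjoint from $Q$.

\item\label{F:lss} \emph{Finite-range percolation} (\cite{LSS}, or a Peierls argument). There is $\varepsilon_0>0$ with the following property. Suppose that each site of $\sZ^2$ is good with probability at least $1-\varepsilon_0$, and that the states of any two sets of sites at distance larger than $6$ are independent. Then, with positive probability, there is an infinite self-avoiding path of good sites.
\end{enumerate}

\begin{proof}[Proof of \ref{F:markov}]
Let $\zeta_*$ be the set of balls connected to $A$ in $\xi$. It determines $Q$, and $\xi\setminus\zeta_*$ is the set of balls of $\xi$ disjoint from $Q$. For a finite collection $\zeta$ of balls, let $J(\zeta)$ indicate that all of them are connected to $A$ in $\zeta$, and let $N_\zeta$ be the event that no ball meets $A\cup\cO(\zeta)$. Then $\zeta_*$ is the only $\zeta\subset\xi$ such that $J(\zeta)=1$ and $\xi\setminus\zeta\in N_\zeta$. For measurable $f,h\ge0$, \ref{F:mecke} gives
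\[
\E\big[f(\zeta_*)h(\xi\setminus\zeta_*)\big]=\sum_{k\ge0}\frac1{k!}\int f(\zeta)J(\zeta)\,\E\big[h(\xi)\ind_{\xi\in N_\zeta}\big]\,\rho^{\otimes k}(d\zeta).
\]
Put $H(\zeta):=\E[h(\xi)\mid\xi\in N_\zeta]$. The right-hand side is unchanged if $(f,h)$ is replaced by $(fH,1)$, so $\E[h(\xi\setminus\zeta_*)\mid\zeta_*]=H(\zeta_*)$. Finally, conditioning $\xi$ on $N_\zeta$ amounts to restricting its intensity to the balls disjoint from $A\cup\cO(\zeta)$.
\end{proof}

\end{document}
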